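\documentclass[11pt]{article}
\usepackage[small]{titlesec}
\usepackage[cm]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\tr}[2]{\mathrm{tr}_{#1}\,{#2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\heat}{\left(\frac{\partial}{\partial t}-\Delta\right)}
\newcommand{\oeuc}{\omega_{\mathrm{Eucl}}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\centerline{\bf \Large A short proof that the K\"ahler-Ricci flow contracts exceptional divisors}

\bigskip
\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract} \ Song and Weinkove proved that, under a cohomological condition, the K\"ahler-Ricci flow blows down exceptional divisors and continues uniquely on the new manifold, with Gromov-Hausdorff convergence from both sides of the singular time. We give a short proof of the full theorem. Near the divisors, the metric is controlled by the maximum principle for norms of holomorphic tensors. A bound of this type survives mollification of the limiting potential, so a single family of smooth flows gives both the continuation and the backwards convergence. Neither Monge-Amp\`ere pluripotential theory nor the theory of weak flows is needed.

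\bigskip

\section{Introduction}

The surgeries of Hamilton and Perelman for the Ricci flow depend on choices. In the K\"ahler case the flow is expected to find its own way through a singularity. Feldman-Ilmanen-Knopf \cite{FIK} predicted this for the blow-down of a divisor, and the program of Song-Tian \cite{SoT} predicts it for each step of the minimal model program. Song and Weinkove \cite{SW1} established the prediction for divisors which blow down to smooth points. The purpose of this paper is to simplify the proof of their theorem.

Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n\ge2$, and let $\omega=\omega(t)$, with metric $g(t)$, solve
\begin{equation}\label{krf}
\frac{\partial}{\partial t}\omega=-\Ric(\omega)
\end{equation}
on a maximal interval $[0,T)$, with $\omega(0)=\omega_0$ and $T<\infty$. Let $\pi:X\to Y$ be the blow-down of disjoint exceptional divisors $E_1,\dots,E_k$ to points $y_1,\dots,y_k$ of a compact K\"ahler manifold $(Y,\omega_Y)$. Put $E=\bigcup E_i$ and $Y'=Y\setminus\{y_1,\dots,y_k\}$. We identify $X\setminus E$ with $Y'$. The following notion is from \cite{SW1}.

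\begin{definition}\label{defn}
The flow performs a {\bf canonical surgical contraction} with respect to these data if:
\begin{enumerate}
\item[(i)] As $t\to T^-$, $g(t)$ converges in $C^\infty_{\mathrm{loc}}(Y')$ to a K\"ahler metric $g_T$ on $Y'$.
\item[(ii)] Extend $g_T$ by zero at the $y_i$, and let $d_T(y,y')$ be the infimum of the $g_T$-lengths of piecewise smooth paths in $Y$ from $y$ to $y'$. Then $(Y,d_T)$ is a compact metric space homeomorphic to $Y$.
\item[(iii)] $(X,g(t))\to(Y,d_T)$ in the Gromov-Hausdorff sense as $t\to T^-$.
\item[(iv)] There is a unique maximal smooth solution $g(t)$ of (\ref{krf}) on $Y\times(T,T_Y)$, $T<T_Y\le\infty$, which converges to $g_T$ in $C^\infty_{\mathrm{loc}}(Y')$ as $t\to T^+$. Together with $g_T$, the flows on $X$ and $Y$ form a smooth solution on $Y'\times[0,T_Y)$.
\item[(v)] $(Y,g(t))\to(Y,d_T)$ in the Gromov-Hausdorff sense as $t\to T^+$.
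\end{enumerate}
\end{definition}

We prove:

\begin{theorem}[Song-Weinkove]\label{main}
If
\begin{equation}\label{class}
[\omega_0]+Tc_1(K_X)=[\pi^*\omega_Y],
\end{equation}
then the flow performs a canonical surgical contraction with respect to $E_1,\dots,E_k$, $Y$ and $\pi$.
\end{theorem}

\begin{remark}
We prove uniqueness in (iv) among all smooth solutions with the stated limit, with no hypothesis on their potentials. The proof also shows that $(Y,d_T)$ is the metric completion of $(Y',g_T)$ (Remark \ref{completion}). This was conjectured in \cite{SW1} and proved in \cite{SW2}.
\end{remark}

Most of the work in \cite{SW1} goes into (iv) and (v). The limit $g_T$ is approximated there by solving Monge-Amp\`ere equations, using theorems of Yau \cite{Y} and Ko{\l}odziej \cite{K1,K2}, and is then evolved by the weak flow of \cite{SoT}. Smoothness across time $T$ comes from three rounds of weighted higher order estimates. Part (v) requires a second approximation, by modified flows on $X$.

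Some of these steps have since been shortened or generalized. Sherman-Weinkove \cite{ShW} gave a local proof of the weighted estimates for $t<T$. Guedj-Zeriahi \cite{GZ} and Di Nezza-Lu \cite{DL} developed a general theory of flows starting at currents. The scheme of \cite{SW1} was carried over to the Chern-Ricci flow after time $T$ in \cite{N,To}, and Guo \cite{G} studied blow-ups along submanifolds. Recently, Li-Zhang \cite{LZ} proved Gromov-Hausdorff convergence as $t\to T^-$ for all noncollapsed finite time singularities, and Jian-Song \cite{JS} proved it for all finite time singularities. These last results are far more general than (iii), and rest on much deeper analysis.

Our argument needs only the existence theorem for the smooth flow, its interior estimates, and textbook analysis. It is based on three observations.
\begin{enumerate}
\item[(a)] The quantities to be bounded near $E$ are squared norms of holomorphic tensors on $X$. They are therefore smooth subsolutions of the heat equation, and no barriers are needed there.
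\item[(b)] These bounds imply that the limiting potential is H\"older continuous at the $y_i$. It follows that small annuli have small diameter, which replaces the estimate for the diameter of $E_i$ in \cite{SW1}. It also follows that the mollified potential satisfies a holomorphic tensor bound, which the flow on $Y$ preserves. This gives (v) with no second approximation.
\item[(c)] We alter $g_T$ only in small balls. Outside them, each approximating flow is a smooth continuation of the original one. Thus $T$ is an interior time, and interior estimates give the smoothness in (iv).
\end{enumerate}

Several ideas are borrowed. The bounds of Lemma \ref{key}, the idea of multiplying the trace of the metric by the norm of the radial vector field, and the cutting of paths in Proposition \ref{GH} come from \cite{SW1}. Lemma \ref{trace} combines the barrier of Tsuji \cite{Ts}, as used in \cite{TZ,SW1,DL}, with the time weight of \cite{SoT}. Estimating a distance function from the oscillation of a potential is an idea of Y. Li \cite{Li}. It was applied to blow-downs by Guo \cite{G}, who also proved H\"older continuity of the limiting potential, by a different method. Proposition \ref{unique} is an elementary relative of the uniqueness theorem of \cite{DL}. None of these results is assumed below.

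Section \ref{sectkey} contains the estimates up to time $T$ and the proof of (i). Parts (ii) and (iii) are proved in Section \ref{sectGH}, part (iv) in Section \ref{sectcont}, and part (v) in Section \ref{sectback}.

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\ov\partial$, $\omega=\frac{\sqrt{-1}}{2\pi}g_{i\ov j}dz^i\wedge d\ov{z^j}$, $\Ric(\omega)=-dd^c\log\det g$ and $\Delta=\tr{\omega}{dd^c}$. The positive constants $C$ and $c$ may change from line to line. They never depend on $t$ or on the parameters $\delta$ and $\ve$.

\section{Key estimates}\label{sectkey}

We use the following standard facts about (\ref{krf}) on a compact K\"ahler manifold $(M,\omega_M)$.
\begin{enumerate}
\item[(F1)] \emph{Existence} \cite{TZ}. A smooth K\"ahler metric $\omega(a)$ is the initial value of a unique maximal smooth solution. It exists precisely as long as $[\omega(a)]+(t-a)c_1(K_M)$ is a K\"ahler class.
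\item[(F2)] \emph{Interior estimates} (Evans-Krylov theory, or \cite[Corollary 1.2]{ShW}). Let $U\subset M$ be open, and let $\omega$ be a smooth solution on $U\times[a,b)$, $b<\infty$, with $N^{-1}\omega_M\le\omega\le N\omega_M$. If $K\subset U$ is compact and $a'>a$, then the $C^m$ norm of $\omega$ on $K\times[a',b)$ is bounded in terms of $m,N,K,U,a,a',b$ and $\omega_M$.
\item[(F3)] \emph{Evolution inequalities} \cite{Y,Cao,H}. If $R$ is the scalar curvature of $\omega$, then for a constant $C$ depending only on $\omega_M$,
$$\heat\log\tr{\omega_M}{\omega}\le C\,\tr{\omega}{\omega_M},\qquad \heat R=|\Ric|^2\ge\frac{R^2}{n}.$$
\end{enumerate}

The first lemma will be applied on both $X$ and $Y$. Let $\Omega$ be a smooth volume form on $M$. Suppose that
$$\hat\omega_t=\hat\omega_a+(t-a)\,dd^c\log\Omega,\qquad a\le t<b<\infty,$$
are K\"ahler forms with $c(b-t)^n\Omega\le\hat\omega_t^n\le C\Omega$. Let $\omega$ be a smooth solution of (\ref{krf}) on $M\times[a,b)$ with $\omega(a)=\hat\omega_a+dd^c\psi$. Define
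$$\varphi(t)=\psi+\int_a^t\log\frac{\omega(s)^n}{\Omega}\,ds,\qquad
\Lambda=\max\left(\log\tr{\omega_M}{\omega},\ \log\frac{\Omega}{\omega^n}\right).$$
Then $\omega=\hat\omega_t+dd^c\varphi$. An upper bound for $\Lambda$ bounds $\omega$ from both above and below in terms of $\omega_M$.

\begin{lemma}\label{trace}
Assume $|\psi|\le B$. The following hold with constants depending only on $B$ and the background data $\omega_M,\Omega,\hat\omega_t,a,b,\rho$.
\begin{enumerate}
\item[(i)] $|\varphi|\le C$.
\item[(ii)] Let $Z\subset M$ be a proper analytic subset. Let $\rho\le0$ be smooth on $M\setminus Z$, tend to $-\infty$ along $Z$, and satisfy $\hat\omega_t+dd^c\rho\ge c\,\omega_M$ there for all $t$. If $\Lambda\le B(1-\rho)$ at $t=a$, then $\Lambda\le C(1-\rho)$ for all $t$.
\item[(iii)] If $\hat\omega_t\ge c\,\omega_M$ for all $t$, then $(t-a)\Lambda\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
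We have $\dot\varphi\le C$ at a spatial maximum of $\varphi$, and $\dot\varphi\ge n\log(b-t)-C$ at a spatial minimum. Both bounds are integrable in $t$, so the maximum principle gives (i).

We prove (ii) and (iii) together. Put $\eta=1$ in case (ii), and put $\eta=t-a$, $\rho=0$, $Z=\emptyset$ in case (iii). Let $w$ be either of the two functions in the definition of $\Lambda$. The second is $-\dot\varphi$, and $(\partial_t-\Delta)\dot\varphi=\tr{\omega}{dd^c\log\Omega}$. Together with (F3), this shows that in all cases
$$\eta\heat w\le C_0\,\tr{\omega}{\omega_M}.$$
Fix $A\ge\max(2,B)$ with $Ac\ge C_0+1$, and consider
$$Q=\eta w+A(\rho-\varphi).$$
Then $Q\le C$ at $t=a$. For $b'<b$, the function $Q$ attains its maximum over $(M\setminus Z)\times[a,b']$. Suppose this happens at a time $t>a$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega$ with respect to $\omega_M$ at that point. Since $|w|\le C+\sum|\log\lambda_j|$ and $\dot\varphi\ge\sum\log\lambda_j-C$, we have there
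\begin{align*}
0\le\heat Q&\le|w|+C_0\,\tr{\omega}{\omega_M}-A\dot\varphi+An-A\,\tr{\omega}{(\hat\omega_t+dd^c\rho)}\\
&\le C-\sum_{j=1}^n\left(\frac1{\lambda_j}+A\log\lambda_j-|\log\lambda_j|\right).
\end{align*}
Each summand is bounded below, and tends to $+\infty$ as $\lambda_j\to0$ or $\lambda_j\to\infty$. Hence $C^{-1}\le\lambda_j\le C$, so $Q\le C$ at its maximum. Since $b'$ is arbitrary, $\eta w\le C-A\rho$ everywhere.
\end{proof}

From now on we assume (\ref{class}). Choose disjoint coordinate balls $\{|z|<2\}$ centered at the $y_i$, over each of which $X$ is the standard blow-up $\{(z,l)\ |\ z\in l\}\subset\mathbb C^n\times\mathbb P^{n-1}$. Every statement made in one of these charts is meant to hold in each. We write
$$r=|z|,\qquad D_s=\{r<s\},\qquad D=D_1,\qquad \partial_j=\frac{\partial}{\partial z^j},\qquad V=\sum_jz^j\partial_j,$$
and $D(z,s)$ for the Euclidean ball with center $z$ and radius $s$. For a K\"ahler metric $\omega$ in the chart, put
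$$\tau=\tr{\oeuc}{\omega}=\sum_j|\partial_j|^2_\omega,\qquad\text{so that}\qquad|V|_\omega^2\le r^2\tau.$$

Let $\ell$ be a smooth function on $Y'$ equal to $\log r^2$ on each $\ov D\setminus\{0\}$. There $dd^c\ell$ is the pull-back of the Fubini-Study form of $\mathbb P^{n-1}$. In particular it is nonnegative there and extends smoothly to $X$. Set $\rho=\ve_0(\ell-\sup\ell)$, with $\ve_0>0$ fixed so small that
\begin{equation}\label{rho}
\omega_0+dd^c\rho\ \text{ and }\ \pi^*\omega_Y+dd^c\rho\ \text{ extend to K\"ahler forms on }X,\qquad dd^c\rho\ge-\tfrac14\omega_Y\ \text{ on }Y'.
\end{equation}
This is possible because $\pi^*\omega_Y+dd^c\rho$ is the restriction of a product metric over each $D$, and a small perturbation of $\omega_Y$ elsewhere.

\begin{lemma}\label{limit}
The flow extends smoothly to $Y'\times[0,T]$. Its value at time $T$ is a K\"ahler form $\omega_T=\omega_Y+dd^c\psi_T$, with $\psi_T$ smooth and bounded on $Y'$.
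\end{lemma}

\begin{proof}
By (\ref{class}) and the $\partial\ov\partial$-lemma, there is a volume form $\Omega$ on $X$ with $T\,dd^c\log\Omega=\pi^*\omega_Y-\omega_0$. Apply Lemma \ref{trace} on $X\times[0,T)$ with
$$\hat\omega_t=\frac{T-t}{T}\,\omega_0+\frac tT\,\pi^*\omega_Y,\qquad\psi=0,\qquad Z=E.$$
The hypothesis on $\rho$ follows from (\ref{rho}) by convexity. Thus $\varphi$ is bounded, and $\omega$ is uniformly equivalent to $\omega_0$ on each compact subset of $Y'$. By (F2), all derivatives of $\omega$ and $\dot\varphi$ are bounded on such sets. Hence $\omega$ and $\varphi$ extend smoothly to $t=T$, and we take $\psi_T=\varphi(T)$.
\end{proof}

This proves part (i) of Definition \ref{defn}. Near $E$ we use the Bochner formula in the following form.

\begin{lemma}\label{bochner}
Let $\sigma$ be a local holomorphic section, independent of $t$, of a tensor product of copies of the holomorphic tangent bundle and its dual. Then along (\ref{krf}),
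$$\heat|\sigma|^2_\omega=-|\nabla\sigma|^2_\omega\le0.$$
\end{lemma}

\begin{proof}
Let $P$ be the Ricci endomorphism, acting on tensors as a derivation. It is the trace of the curvature of the tensor bundle. Since $\sigma$ is holomorphic, $\Delta|\sigma|^2=|\nabla\sigma|^2-\langle P\sigma,\sigma\rangle$. By (\ref{krf}), $\partial_t|\sigma|^2=-\langle P\sigma,\sigma\rangle$.
\end{proof}

\begin{lemma}\label{key}
On $(\ov D\setminus\{0\})\times[0,T]$ we have
$$\omega\ge c\,\oeuc,\qquad\tau\le\frac C{r^2},\qquad|V|^2_\omega\le Cr.$$
\end{lemma}

\begin{proof}
In the blow-up chart $z=(x,xw^2,\dots,xw^n)$, the divisor is $\{x=0\}$ and
$$V=x\frac{\partial}{\partial x},\qquad\partial_1=\frac{\partial}{\partial x}-\frac1x\sum_{j\ge2}w^j\frac{\partial}{\partial w^j},\qquad\partial_j=\frac1x\frac{\partial}{\partial w^j}\quad(j\ge2).$$
The other charts are similar. So each $\partial_j$ has at most a simple pole along $E$, while $V$ and the $z^i$ vanish there. Therefore $dz^i$, $z^i\partial_j$ and $V\otimes\partial_j$ are holomorphic tensors on $\pi^{-1}(\ov D)$. By Lemma \ref{bochner}, the functions
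$$\sum_i|dz^i|^2_\omega=\tr{\omega}{\oeuc},\qquad\sum_{i,j}|z^i\partial_j|^2_\omega=r^2\tau,\qquad\sum_j|V\otimes\partial_j|^2_\omega=|V|^2_\omega\,\tau$$
are smooth subsolutions of the heat equation on $\pi^{-1}(\ov D)\times[0,T)$. They are bounded at $t=0$, and on $\{r=1\}$ by Lemma \ref{limit}. By the maximum principle they are bounded everywhere. This gives the first two estimates, and also $|V|_\omega^4\le r^2|V|_\omega^2\,\tau\le Cr^2$. The estimates persist at $t=T$ by Lemma \ref{limit}.
\end{proof}

Write $\omega_Y=dd^ch$ in the chart, and put $u=h+\psi_T$. This is a potential for $\omega_T$, bounded and plurisubharmonic on $D\setminus\{0\}$. It therefore extends to a bounded plurisubharmonic function on $D$. Let $\tau_T$ be the function $\tau$ associated to $\omega_T$.

\begin{lemma}\label{holder}
We have $|u(z)-u(0)|\le C|z|^{2/3}$ for $|z|\le1/2$. The current $dd^cu$ has no mass at the origin, and with respect to Lebesgue measure
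\begin{equation}\label{mass}
\int_{D(z,s)}\tau_T\le Cs^{2n-2}(|z|+s)^{2/3}\qquad\text{whenever }|z|+2s\le\tfrac12.
\end{equation}
\end{lemma}

\begin{proof}
For a unit vector $e\in\mathbb C^n$, the function $v(\zeta)=u(\zeta e)$ is subharmonic on the unit disc. It is bounded, so its Riesz measure has no atom at $0$. For $\zeta\ne0$, Lemma \ref{key} gives
$$0\le v_{\zeta\ov\zeta}=\frac{|V|^2_{\omega_T}(\zeta e)}{|\zeta|^2}\le\frac C{|\zeta|}.$$
Hence the distributional Laplacian of $v$ is bounded in $L^{3/2}$, independently of $e$. By the interior $L^p$ estimate for the Laplacian and the embedding $W^{2,3/2}\subset C^{2/3}$ in two real variables, $v$ is bounded in $C^{2/3}$ on $\{|\zeta|\le1/2\}$. (Being subharmonic, $v$ agrees everywhere with its continuous representative.) This proves the first claim.

Now take a cutoff function $\chi\ge0$ which equals $1$ on $D(z,s)$, is supported in $D(z,2s)$, and has second derivatives bounded by $Cs^{-2}$. The positive measure $\mu=\sum_ju_{j\ov j}$ satisfies
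$$\mu(D(z,s))\le\int\chi\,d\mu=\int(u-u(0))\sum_j\chi_{j\ov j}\le Cs^{2n-2}(|z|+s)^{2/3}.$$
This gives (\ref{mass}). Taking $z=0$ and $s\to0$ shows that there is no mass at the origin.
\end{proof}

\section{Gromov-Hausdorff convergence}\label{sectGH}

The path $s\mapsto sz$, $0<s\le1$, has velocity $(V+\ov V)/s$. Hence, for any K\"ahler metric $\omega$ on $D\setminus\{0\}$,
\begin{equation}\label{radial}
|V|^2_\omega\le Cr^{1/2}\quad\Longrightarrow\quad\text{the segment from $0$ to $z$ has length at most }C'|z|^{1/4}.
\end{equation}
By Lemma \ref{key}, this applies to $\omega(t)$ for $0\le t\le T$.

\begin{lemma}\label{homeo}
The function $d_T$ is a metric which induces the manifold topology of $Y$.
\end{lemma}

\begin{proof}
By (\ref{radial}), $d_T(y_i,z)\le C|z|^{1/4}$ in $D$, so $d_T$ is finite. Symmetry and the triangle inequality are clear. By Lemma \ref{key}, $\omega_T\ge c\,\omega_Y$ on $Y'$. A piecewise smooth path has zero velocity at almost every time at which it lies at some $y_i$, so $d_T\ge c\,d_{\omega_Y}$. Finally, the identity map $(Y,d_{\omega_Y})\to(Y,d_T)$ is continuous at the $y_i$ by the first inequality, and on $Y'$ because $g_T$ is smooth there.
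\end{proof}

This proves part (ii) of Definition \ref{defn}. Put $\alpha=1/(6n)$ and $\mathcal A_\delta=\{\delta/2<r<2\delta\}$.

\begin{lemma}\label{annulus}
For $0<\delta\le1/8$, any two points of $\mathcal A_\delta$ are joined in $\mathcal A_\delta$ by a path of $g_T$-length at most $C\delta^\alpha$.
\end{lemma}

\begin{proof}
Fix a point of $\mathcal A_\delta$. For $\xi\in\mathcal A_1$, let $f(\xi)$ be its distance to $\delta\xi$ in the Riemannian manifold $(\mathcal A_\delta,g_T)$. Then $f$ is locally Lipschitz, and its Euclidean gradient satisfies $|\nabla f|^2\le CF$ almost everywhere, where $F(\xi)=\delta^2\tau_T(\delta\xi)$. Lemma \ref{key} gives $F\le C$, and (\ref{mass}) gives $\int_{\mathcal A_1}F\le C\delta^{2/3}$. Hence
$$\int_{\mathcal A_1}|\nabla f|^{4n}\le C\int_{\mathcal A_1}F\le C\delta^{2/3}.$$
Morrey's inequality on the smooth connected domain $\mathcal A_1\subset\mathbb R^{2n}$ yields $\operatorname{osc}f\le C\|\nabla f\|_{L^{4n}}\le C\delta^\alpha$.
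\end{proof}

The next result covers both sides of the singular time.

\begin{proposition}\label{GH}
Let $p:M\to Y$ be either $\pi:X\to Y$ or the identity map of $Y$. Let $g_j$ be smooth K\"ahler metrics on $M$, with distance functions $d_j$. Suppose that $g_j\to g_T$ uniformly on compact subsets of $Y'$, and that $|V|^2_{g_j}\le Cr^{1/2}$ on each $D\setminus\{0\}$, with $C$ independent of $j$. Then
$$\sup_{x,x'\in M}|d_j(x,x')-d_T(p(x),p(x'))|\to0.$$
Since $p$ is onto, it follows that $(M,g_j)\to(Y,d_T)$ in the Gromov-Hausdorff sense.
\end{proposition}

\begin{proof}
Fix $0<\delta\le1/8$, and let $K_i$ be the closed ball $\ov{D_\delta}$ about $y_i$. Take $j$ so large that, outside the balls $D_{\delta/2}$, lengths for $g_j$ and $g_T$ agree up to a factor $1+\delta$. Any two points of $K_i\setminus\{y_i\}$ can be joined by moving radially to $\{r=\delta\}$ and then within $\mathcal A_\delta$. By (\ref{radial}) and Lemma \ref{annulus}, this can be done with length at most $C\delta^\alpha$ for both metrics. By density,
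\begin{equation}\label{small}
\operatorname{diam}_{d_j}p^{-1}(K_i)\le C\delta^\alpha,\qquad\operatorname{diam}_{d_T}K_i\le C\delta^\alpha.
\end{equation}

Let $\gamma$ be a piecewise smooth path in $Y$ from $p(x)$ to $p(x')$. Follow $\gamma$ until it first meets one of the $K_i$, jump to its last point in that ball, and continue in the same way. We make at most $k$ jumps, each within a single ball, and the arcs we follow avoid the interiors of the balls. Lift these arcs to $M$, and use (\ref{small}) for the jumps. Taking the infimum over $\gamma$, we obtain
$$d_j(x,x')\le(1+\delta)\,d_T(p(x),p(x'))+C\delta^\alpha.$$
The same procedure, applied to the projection of a path in $M$ from $x$ to $x'$, gives
$$d_T(p(x),p(x'))\le(1+\delta)\,d_j(x,x')+C\delta^\alpha.$$
Since $d_T$ is bounded and $\delta$ is arbitrary, the proposition follows.
\end{proof}

By Lemmas \ref{limit} and \ref{key}, the proposition applies to $g_j=g(t_j)$ for any sequence $t_j\to T^-$. This proves part (iii) of Definition \ref{defn}.

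\begin{remark}\label{completion}
If $\gamma$ has endpoints in $Y'$, then each jump above can be replaced by a path in $Y'$ of $g_T$-length at most $C\delta^\alpha$. Letting $\delta\to0$, we see that $d_T$ restricts to the Riemannian distance of $(Y',g_T)$. Hence $(Y,d_T)$ is the metric completion of $(Y',g_T)$.
\end{remark}

\section{Continuing the K\"ahler-Ricci flow}\label{sectcont}

We first smooth out $\omega_T$ near the $y_i$. We do not claim that mollification preserves the bound on $|V|^2\tau$, but it does give a bound on $|V|^6\tau$, and this is enough.

\begin{lemma}\label{approx}
For $0<\delta\le1/8$ there is a smooth K\"ahler form $\omega^\delta=\omega_Y+dd^c\psi^\delta$ on $Y$, equal to $\omega_T$ outside the balls $D_\delta$, such that $|\psi^\delta|\le C$ and $\omega=\omega^\delta$ satisfies
\begin{equation}\label{three}
\omega\ge c\,\oeuc,\qquad r^2\tau\le C,\qquad|V|^6_\omega\,\tau\le C\qquad\text{on }\ov D.
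\end{equation}
\end{lemma}

\begin{proof}
For $0<\ve<\delta/4$, let $\Phi_\ve$ be a standard mollifier supported in $D_\ve$, so that $0\le\Phi_\ve\le C\ve^{-2n}$. On a neighborhood of $\ov{D_\delta}$ put $u_\ve=u*\Phi_\ve$ and $\omega_\ve=dd^cu_\ve$, and let $\tau_\ve$ be the Euclidean trace of $\omega_\ve$. We claim that $\omega_\ve$ satisfies (\ref{three}) on $D_\delta$.

Since $dd^cu$ has no mass at $0$, the coefficients of $\omega_\ve$ are the convolutions of those of $\omega_T$ with $\Phi_\ve$. Thus $\omega_\ve\ge c\,\oeuc$. By (\ref{mass}) with $s=\ve$,
\begin{equation}\label{te1}
\ve^2\tau_\ve\le C(r+\ve)^{2/3}.
\end{equation}
Using this for $r\le2\ve$, and $\tau_T\le Cr^{-2}$ for $r\ge2\ve$, we obtain
\begin{equation}\label{te2}
\tau_\ve\le C(r+\ve)^{-2}.
\end{equation}
As vectors in $\mathbb C^n$, we have $V(z)=V(z-w)+w$. Therefore Lemma \ref{key} and (\ref{te1}) give
\begin{equation}\label{Ve}
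|V|^2_{\omega_\ve}(z)=\int|V(z-w)+w|^2_{g_T(z-w)}\,\Phi_\ve(w)\,dw\le C(r+\ve)+2\ve^2\tau_\ve(z)\le C(r+\ve)^{2/3}.
\end{equation}
The claim follows from (\ref{te2}) and (\ref{Ve}).

Let $\chi$ be a cutoff function with $0\le\chi\le1$, equal to $1$ on $D_{\delta/2}$ and compactly supported in $D_\delta$. Define
$$\psi^\delta=\psi_T+\chi\,(u_\ve-u)$$
in each chart, and $\psi^\delta=\psi_T$ elsewhere. This function is uniformly bounded. On $D_{\delta/2}$ it equals $u_\ve-h$, so it is smooth on $Y$ and $\omega^\delta=\omega_\ve$ there. On $\{\delta/2\le r\le\delta\}$ we have $u_\ve\to u$ smoothly as $\ve\to0$. Choose $\ve=\ve(\delta)$ so small that $\frac12\omega_T\le\omega^\delta\le2\omega_T$ on this set. Since $\omega_T$ satisfies (\ref{three}) on $\ov D\setminus\{0\}$ by Lemma \ref{key}, the lemma follows.
\end{proof}

\begin{proposition}\label{exist}
For some $T'>T$ there is a smooth solution $\omega(t)$ of (\ref{krf}) on $Y\times(T,T')$ which, together with the flow of Lemma \ref{limit}, forms a smooth solution on $Y'\times[0,T')$. It satisfies
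\begin{equation}\label{after}
|V|^2_{\omega(t)}\le Cr^{1/2}\qquad\text{on }D\times(T,T').
\end{equation}
\end{proposition}

\begin{proof}
Put $\Omega=\omega_Y^n$ and $\hat\omega_t=\omega_Y+(t-T)\,dd^c\log\Omega$. Choose $T'>T$ so that $\hat\omega_t\ge\frac12\omega_Y$ on $[T,T']$. By (F1), the flow $\omega^\delta(t)$ on $Y$ with $\omega^\delta(T)=\omega^\delta$ exists on $[T,T')$.

We apply Lemma \ref{trace} with $\omega_M=\omega_Y$ and $Z=\{y_1,\dots,y_k\}$. By (\ref{rho}), $\hat\omega_t+dd^c\rho\ge\frac14\omega_Y$. By Lemma \ref{approx}, $|\psi^\delta|\le C$, and $\Lambda\le C(1-\rho)$ at time $T$. Hence, uniformly in $\delta$,
\begin{equation}\label{both}
\Lambda\le C(1-\rho)\qquad\text{and}\qquad(t-T)\Lambda\le C.
\end{equation}
The second bound and (F2) give uniform estimates of all orders on compact subsets of $Y\times(T,T')$.

Now let $U$ be an open set with compact closure in $Y'$. For small $\delta$ we have $\omega^\delta=\omega_T$ on $U$. Extend $\omega^\delta(t)$ to $U\times[0,T')$ by setting it equal to the original flow for $t<T$. The two pieces are smooth up to time $T$ and agree there. Since (\ref{krf}) expresses every time derivative in terms of space derivatives, the extension is a smooth solution. By Lemma \ref{limit} and the first bound in (\ref{both}), it is uniformly equivalent to $\omega_Y$, independently of $\delta$. So (F2) gives uniform estimates of all orders on compact subsets of $U\times(0,T')$.

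By the Arzel\`a-Ascoli theorem, along some sequence $\delta\to0$ the flows converge smoothly on compact subsets of $Y\times(T,T')$ and of $Y'\times(0,T')$. The limit is a K\"ahler solution of (\ref{krf}) which agrees with the original flow for $t\le T$.

Finally, along $\omega^\delta(t)$ the function
$$|V|^6\tau=\sum_j|V\otimes V\otimes V\otimes\partial_j|^2$$
is a smooth subsolution of the heat equation on $\ov D\times[T,T')$, by Lemma \ref{bochner}. It is uniformly bounded at $t=T$ by (\ref{three}), and on $\{r=1\}$ by (\ref{both}). Hence it is uniformly bounded everywhere, and $|V|^8\le r^2|V|^6\tau\le Cr^2$. Letting $\delta\to0$ gives (\ref{after}).
\end{proof}

By (F1), this solution continues to a maximal interval $(T,T_Y)$. It remains to prove uniqueness.

\begin{proposition}\label{unique}
Let $\omega$ and $\tilde\omega$ be smooth solutions of (\ref{krf}) on $Y\times(T,T_1)$, both converging to $\omega_T$ in $C^\infty_{\mathrm{loc}}(Y')$ as $t\to T^+$. Then $\omega=\tilde\omega$.
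\end{proposition}

\begin{proof}
On $D\setminus\{0\}$ define
$$u_t=u+\int_T^t\log\det g(s)\,ds,\qquad\text{so that}\qquad dd^cu_t=\omega(t).$$
For $t>T$, the difference between $u_t$ and a smooth potential for $\omega(t)$ on $D$ is pluriharmonic on $D\setminus\{0\}$. As $n\ge2$, it is the real part of a holomorphic function, which extends to $D$ by Hartogs' theorem. So $u_t$ extends to a smooth plurisubharmonic function on $D$.

We claim that $u_t\to u$ uniformly on $D$ as $t\to T^+$. This is clear on $D\setminus D_\delta$ for each $\delta>0$. The maximum principle for $u_t$ on $D_\delta$ and Lemma \ref{holder} then give
$$\limsup_{t\to T^+}\ \sup_{D_\delta}(u_t-u)\le\max_{r=\delta}u-\inf_{D_\delta}u\le C\delta^{2/3},$$
and the upper bound follows on letting $\delta\to0$. For the lower bound, apply the maximum principle to $R$, using (F3), from initial times tending to $T$. This gives $R\ge-n/(t-T)$. Since $\partial_t\log\det g=-R$, the function $(t-T)^{-n}\det g$ is nonincreasing in $t$. Comparing with a fixed later time, we find that $\det g(t)\ge c(t-T)^n$ on $D$ for $t$ near $T$. Hence
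$$u_t-u\ge\int_T^t\big(n\log(s-T)-C\big)\,ds\longrightarrow0,$$
which proves the claim. The same holds for the potential $\tilde u_t$ associated to $\tilde\omega$.

Now define on $Y'$
$$f(t)=\int_T^t\log\frac{\tilde\omega(s)^n}{\omega(s)^n}\,ds.$$
In each chart $f(t)=\tilde u_t-u_t$. So $f(t)$ extends smoothly to $Y$ for each $t>T$, and tends to zero uniformly as $t\to T^+$. Integrating from a fixed later time shows that $f$ is smooth on $Y\times(T,T_1)$. It satisfies
$$\tilde\omega=\omega+dd^cf,\qquad\frac{\partial f}{\partial t}=\log\frac{(\omega+dd^cf)^n}{\omega^n}.$$
By the maximum principle, $\sup_Y|f(t)|$ is nonincreasing in $t$. Therefore $f=0$.
\end{proof}

Propositions \ref{exist} and \ref{unique} prove part (iv) of Definition \ref{defn}.

\section{Backwards Gromov-Hausdorff convergence}\label{sectback}

Let $t_j\to T^+$. By Proposition \ref{exist}, the metrics $g(t_j)$ on $Y$ converge to $g_T$ on compact subsets of $Y'$ and satisfy (\ref{after}). These are the hypotheses of Proposition \ref{GH} with $M=Y$. Hence $(Y,g(t_j))\to(Y,d_T)$ in the Gromov-Hausdorff sense. This is part (v) of Definition \ref{defn}, and Theorem \ref{main} is proved. \qed

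\end{document}
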